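\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\up}{Up}
\DeclareMathOperator{\down}{Down}
\DeclareMathOperator{\reach}{Reach}
\DeclareMathOperator{\markset}{Marks}
\DeclareMathOperator{\range}{Range}
\DeclareMathOperator{\free}{Free}
\DeclareMathOperator{\unlock}{Unlock}
\DeclareMathOperator{\connected}{Connected}
\DeclareMathOperator{\cpy}{Copy}
\newcommand{\nats}{\mathbb N}
\newcommand{\ints}{\mathbb Z}

\begin{document}

\title{The Treewidth Threshold for Satisfiability Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of deciding whether one satisfying assignment of a
Boolean formula can be turned into another by flipping one variable at a time,
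without ever falsifying the formula. It is known that the problem is easy when
the primal graph has treewidth one, and PSPACE-complete for some large constant
treewidth. We find the exact threshold: the problem can be solved in polynomial
time for treewidth two, and it is PSPACE-complete for treewidth three. Our
algorithm also handles three-valued constraints on forests, and formulas that
are glued from pieces of constant size along pairs of variables. In the latter
class, a shortest sequence of flips can have exponential length.
\end{abstract}

\section{Introduction}

This paper is about reconfiguration for Boolean satisfiability. We are given a
formula in conjunctive normal form and two of its satisfying assignments. A move
flips a single variable, and it is legal if the formula stays satisfied. The
task is to decide whether legal moves lead from the first assignment to the
second. Gopalan, Kolaitis, Maneva, and Papadimitriou~\cite{gkmp09}, with a
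correction by Schwerdtfeger~\cite{schwerdtfeger14}, classified the problem by
the relations that may be used as constraints. Either the problem is in P and
connected solutions are a linear number of moves apart, or it is PSPACE-complete
and they can be exponentially far apart.

The other standard way to restrict a formula is to allow all relations, but to
bound the treewidth of the primal graph, in which two variables are adjacent if
they share a clause. Any constant bound makes it easy to find, count, and
optimise solutions. Reconfiguration behaves differently. Wrochna showed that
reconfiguration for constraints over a large fixed alphabet is PSPACE-complete
even on paths~\cite{wrochna18}. Building on this, van der Zanden showed that
nondeterministic constraint logic is PSPACE-complete on graphs of bounded
bandwidth~\cite{zanden15}. Constraint logic is a special case of our problem, so
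there is a constant treewidth at which satisfiability reconfiguration is
PSPACE-complete.

That constant comes from the simulation of a Turing machine, and these results
leave open where hardness begins. A formula of treewidth one has at most two
variables in each clause, and so it is covered by the tractable side of the
classification above. As far as we know, the complexity for treewidth two, and
for treewidth three, has not been determined. Related problems give little
reason to expect an algorithm: reconfiguration of list colourings is already
PSPACE-complete for pathwidth two~\cite{hiz15}.

The difficulty is that a small separator limits what its two sides can tell each
other at one moment, but not what they can tell each other during a long
sequence of moves. Bonsma and Paulusma gave a general form of dynamic
programming for reconfiguration, in which each side is summarised by a
contracted solution graph~\cite{bp19}, but these summaries can be exponentially
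large. A different approach is to attach integer heights or winding numbers to a
sequence of moves. It was used by Cereceda, van den Heuvel, and Johnson for
3-colourings~\cite{chj11}, and extended by Wrochna to homomorphisms into
square-free graphs~\cite{wrochna20}. Those algorithms depend on the special form
of the constraints. We borrow the use of heights, and we apply it to arbitrary
constraints.

\paragraph{Our contributions.} We show that satisfiability reconfiguration is in
P for treewidth two (Theorem~\ref{main}), and that it is PSPACE-complete for
treewidth three (Theorem~\ref{hard}). This settles the complexity for every
value of the treewidth.

The four assignments to a pair of Boolean variables form a cycle, so a sequence
of moves gives each separator a height, which records how far it has turned.
Using the mountain climbing theorem~\cite{whittaker66,gpy89}, we show that one
side of a separator restricts the other only through conditions that we call
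locks. A lock says that one height cannot be visited until another height has
been visited. We prove that each side has only linearly many locks, although the
heights themselves can be exponential. Our algorithm keeps track of which locks
have been opened, and it never writes down the moves that open them.

The algorithm needs only that the instance is glued from pieces of constant
size, along separators whose assignments form a cycle. It therefore also solves
reconfiguration for arbitrary binary constraints on a forest of three-valued
variables. We show that some instances of this glued form need exponentially
many moves. So the link between tractability and short sequences, which holds
when the relations are restricted, does not hold when the structure is
restricted.

For the lower bound, we show that one more variable in each separator is enough
to use the height as an address, and we use this to simulate constraint logic on
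an arbitrary graph.

\section{Preliminaries}

An \emph{instance} consists of $n$ variables, each with two or three possible
values, and a set of constraints. Each constraint is a relation on a set of
variables, which is called its scope. A formula in conjunctive normal form is an
instance whose variables are Boolean and whose constraints are its clauses. A
\emph{solution} is an assignment that satisfies every constraint. A \emph{walk}
is a finite sequence of solutions in which consecutive members differ in at most
one variable. The \emph{reconfiguration problem} asks whether there is a walk
between two given solutions $s$ and $t$. Note that the reverse of a walk is also
a walk.

The \emph{primal graph} has the variables as its vertices, and it joins two of
them if they lie in a common scope. The treewidth of an instance is the
treewidth of this graph. We use two standard facts. Firstly, suppose that a
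graph is built by repeatedly adding a vertex and joining it to a clique of size
at most~$k$. Then all of its subgraphs have treewidth at most $k$. Secondly, a
graph of treewidth at most two with at least three vertices can be completed to
a \emph{2-tree} by adding edges, in polynomial time. A 2-tree is a graph that is
built from a triangle by repeatedly adding a vertex and joining it to both ends
of an edge.

All intervals in this paper are intervals of integers, and they may be
unbounded.

\section{Heights}
\label{heights}

In this section we describe the instances that our algorithm solves, and the
quantity that it tracks. We start with the separators.

\begin{definition}[Joint]
A joint is either an ordered pair of Boolean variables or a single three-valued
variable. The position of a pair is $0$, $1$, $2$, or $3$ modulo~$4$ when its
value is $00$, $10$, $11$, or $01$, respectively. The position of a three-valued
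variable is its value modulo $3$.
\end{definition}

A step of a walk changes the position of a joint by $1$ or $-1$ if it changes a
variable of the joint, and by $0$ otherwise. The \emph{height} of the walk at
the joint is the running sum of these changes, taken in $\ints$ and starting
from $0$. Its last value is the \emph{net height}. The set of all of its values
is the \emph{window} of the walk at the joint, which is a finite interval that
contains~$0$. A \emph{box} gives each joint an interval that contains $0$, and a
walk is \emph{inside} the box if each of its windows lies in the corresponding
interval.

\begin{definition}[Decomposition]
A $k$-decomposition of an instance is a tree whose nodes are labelled with sets
of variables. Each node is either a piece or a joint, there is at least one
piece, and every edge connects a piece to a joint. We require that:
\begin{itemize}
\item each piece has at most $k$ variables and at most $k$ neighbours, and it
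contains the variables of each neighbour;
\item the nodes that contain any given variable form a non-empty subtree;
\item each constraint is assigned to a piece that contains its scope.
\end{itemize}
\end{definition}

\begin{proposition}
\label{decompose}
After adding dummy variables and forbidden values if necessary, a
$3$-decomposition can be found in polynomial time for every Boolean instance of
treewidth at most two, and for every instance whose primal graph is a forest.
\end{proposition}

A piece of constant size can act as a gear, which turns one joint twice for each
turn of another. Therefore, an algorithm that works for every fixed $k$ cannot
rely on finding a short walk.

\begin{proposition}
\label{gears}
For every $r \ge 1$ there is a Boolean instance with $O(r)$ variables and a
$10$-decomposition, and two of its solutions, such that the shortest walk
between them exists and has at least $2^{r+1}$ steps.
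\end{proposition}

Until Section~\ref{three} we fix $k$, an instance with a $k$-decomposition, and
the solutions $s$ and $t$. A \emph{part} is a set of pieces that, together with
their neighbouring joints, form a subtree. Each part is an instance in its own
right. We write $\omega_A$ for the restriction of a walk $\omega$ to a part $A$,
and we use $s$ and $t$ for their own restrictions. Two disjoint parts \emph{meet
at} a joint $e$ if both have a piece adjacent to~$e$. In this case the only
variables that they share are those of $e$.

\section{Synchronising Walks}
\label{synchronising}

Our next task is to combine walks of two parts into a walk of their union. The
two walks will rarely turn their common joint in the same way, so each of them
must be allowed to back up while the other catches up.

\begin{definition}[Retracing]
A retracing of a walk $\langle \alpha_0, \dots, \alpha_p \rangle$ is a walk
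$\langle \alpha_{i_0}, \dots, \alpha_{i_r} \rangle$ in which $i_0 = 0$, $i_r =
p$, and consecutive indices differ by at most one.
\end{definition}

Whenever a retracing is at index $i$, its heights are those of the original walk
after $i$ steps. So it has the same net heights, it is inside the same boxes,
and its prefixes have the same windows as the prefixes of the original. The next
statement is the discrete mountain climbing theorem, phrased for walks. The
appendix contains the usual parity proof.

\begin{theorem}[\cite{whittaker66,gpy89}]
\label{climb}
Let $A$ and $B$ meet at $e$, and let $\alpha$ and $\beta$ be walks of $A$ and
$B$ whose first solutions agree on $e$. Suppose that both have net height~$H$ at
$e$, and that all of their heights at $e$ lie between $0$ and $H$. Then $A \cup
B$ has a walk whose restrictions are retracings of $\alpha$ and $\beta$.
\end{theorem}

We need a version that applies to walks of any shape. We say that $B$
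\emph{spans} an interval at $e$ if some walk of $B$ from $s$ has that interval
as its window at $e$, and we call this walk a witness. We say that $B$
\emph{permits} a walk $\alpha$ if it spans the window at $e$ of every prefix of
$\alpha$. If $\omega$ is a walk of $A \cup B$ from $s$, then $B$ permits
$\omega_A$, because the prefixes of $\omega_B$ are witnesses. The converse holds
up to retracing.

\begin{proposition}
\label{follow}
Let $A$ and $B$ meet at $e$, and let $\alpha$ be a walk of $A$ from~$s$ that $B$
permits. There is a walk $\omega$ of $A \cup B$ from $s$ such that $\omega_A$ is
a retracing of $\alpha$. If $\alpha$ and the witnesses are inside some box, then
$\omega$ can be chosen inside that box.
\end{proposition}

A retracing of a permitted walk is still permitted, so this proposition can be
applied to several parts in turn.

We can now reduce reconfiguration to questions about single pieces. For a
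solution $x$ and a joint $e$, let $\range_e(x)$ be the set of heights that are
reached at~$e$ by walks of the whole instance from $x$. If some closed walk from
$x$ has non-zero net height at $e$, then this set is $\ints$. Otherwise, the net
height of a walk from $x$ is determined by its last solution, and the set is a
finite interval.

\begin{theorem}
\label{criterion}
There is a walk from $s$ to $t$ if and only if there are integers~$d_e$, one for
each joint, such that:
\begin{enumerate}
\item $\range_e(s) = d_e + \range_e(t)$ for every joint $e$;
\item every piece has a walk from $s$ to $t$ that is inside the box
$(\range_e(s))_e$ and that has net height $d_e$ at each of its joints $e$.
\end{enumerate}
\end{theorem}

\section{Locks}
\label{locks}

To use Theorem~\ref{criterion} we must compute the ranges, and so we must know
which intervals a part spans. In this section we show that this information has
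a short description.

For a piece $P$ and an adjacent joint $e$, the \emph{branch} $(P, e)$ is the
part made of all pieces that can be reached from $P$ in the tree without passing
through $e$. Its \emph{sub-branches} are the branches $(Q, f)$ in which $f \ne
e$ is adjacent to $P$, and $Q \ne P$ is adjacent to $f$.

Fix a branch, and consider its walks from $s$ and their heights at $e$. For
$\ell \in \nats$, let $\up(\ell) \in \nats \cup \{\infty\}$ be the supremum of
the heights that are reached by walks that never go below $-\ell$. Similarly,
let $\down(u)$ be the supremum of the numbers $\ell$ for which a walk reaches
$-\ell$ without going above $u$. Both functions are non-decreasing. We say that
$\up$ \emph{jumps} at $\ell \ge 1$ if $\up(\ell - 1) < \up(\ell)$.

\begin{definition}[Lock]
A lock at a joint is a pair $(a, b)$, where the gate $a$ is a non-zero integer,
and the key $b$ is either an integer of the opposite sign or the symbol $\bot$.
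An interval obeys the lock if it omits $a$ or contains $b$. A walk obeys the
lock if the windows of all of its prefixes do.
\end{definition}

A lock with key $\bot$ simply forbids its gate, and we call it keyless. The
\emph{locks of a branch} are defined as follows. There is a lock $(\up(\ell - 1)
+ 1, -\ell)$ for each $\ell$ at which $\up$ jumps. If $\up$ has a finite maximum
$H$, then there is also a lock $(H + 1, \bot)$. The function $\down$ contributes
locks in the same way, with all signs reversed.

\begin{proposition}
\label{lockspan}
Every finite value of $\up$ or $\down$ is less than $3^n$, and neither function
jumps beyond $2 \cdot 3^n$. A branch spans a finite interval containing~$0$ if
and only if that interval obeys all locks of the branch.
\end{proposition}

This leaves room for exponentially many locks. We rule that out in two steps.
The first step says that a single piece never has to descend far in order to
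climb.

\begin{proposition}
\label{dip}
There is a constant $c$, depending only on $k$, with the following property.
Consider a piece with a joint $e$, and a box whose interval at $e$ is~$\ints$.
If a walk of the piece from $s$ inside the box reaches height $H > 0$ at~$e$,
then some such walk does so while staying in $[-c, H]$ at $e$. The same holds
with the signs reversed.
\end{proposition}

The same argument does not apply to a branch, since a long descent at $e$ may be
needed to produce a short descent at some distant joint. The second step says
that this is the only reason for a long descent. Let $D = (P, e)$ be a branch,
let $W$ be a finite interval containing $0$, and consider the walks of $D$ from
$s$ that stay in $W$ at $e$. We write $\reach_D(W)$ for the set of heights that
they reach at $e$.

\begin{definition}[Marks]
The set $\markset_D(W)$ consists of the pairs $(f, j)$ such that $f$ is a joint
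of $D$, we have $|j| \le c$, and one of these walks reaches height~$j$ at $f$.
\end{definition}

\begin{proposition}
\label{marks}
Let $W \subseteq W'$ be finite intervals containing $0$. If $\markset_D(W) =
\markset_D(W')$, then $\reach_D(W) = \reach_D(W') \cap W$.
\end{proposition}

It follows that every jump produces a new mark, and there are few marks.

\begin{theorem}
\label{fewlocks}
A branch with $N$ joints has at most $2(2c + 1)N + 2$ locks.
\end{theorem}

\section{Using Locks To Decide Reconfiguration}
\label{algorithm}

We now turn the previous two sections into an algorithm. We first need to answer
questions about a single piece in a box whose ends are written in binary. For
this we use a theorem of Eilenberg and Sch\"utzenberger. A congruence on
$\nats^d$ is an equivalence relation that is preserved by adding the same vector
to both sides.

\begin{theorem}[\cite{es69}]
\label{congruence}
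Every congruence on $\nats^d$ is a semilinear subset of $\nats^{2d}$. In
particular, it is definable in Presburger arithmetic.
\end{theorem}

Since $k$ is fixed, there are only finitely many pieces up to renaming. Hence,
finitely many Presburger formulas describe all of their walks.

\begin{proposition}
\label{queries}
Given a piece and a box, the following can be computed in polynomial time.
\begin{enumerate}
\item For each joint of the piece, the interval of heights that are reached by
walks of the piece from $s$ inside the box.
\item Suppose that each interval of the box is finite or equal to $\ints$, and
that a net height is prescribed at each joint whose interval is finite. Consider
the walks of the piece from $s$ to $t$, inside the box, that have these net
heights. Their vectors of net heights at the other joints form either the empty
set or a coset of a lattice. We can decide which, and in the second case we can
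find a member of the coset and generators of the lattice.
\end{enumerate}
\end{proposition}

Next, we take the surroundings of a piece $P$ into account. If $L$ is a list of
locks at the joints of $P$, then we let $\free(L)$ be the largest box that
contains no gate of a lock in $L$. Once a key can be reached, the piece can
visit it and then return to $s$, and the lock is never an obstacle again.
Algorithm~\ref{unlock} discards locks in this way for as long as it can.

\begin{algorithm}
\begin{algorithmic}
\WHILE{a walk of $P$ from $s$ inside $\free(L)$ reaches the key of a lock in $L$}
\STATE Remove that lock from $L$.
\ENDWHILE
\STATE \textbf{return} $\free(L)$
\end{algorithmic}
\caption{$\unlock(P, L)$}
\label{unlock}
\end{algorithm}

\begin{proposition}
\label{unlockprop}
Let the part $C$ consist of $P$ and some branches $(Q, f)$, where $f$ is
adjacent to $P$ and $Q \ne P$. Let $L$ consist of the locks of these branches
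and a list $L_0$ of keyless locks. At each joint of $P$, the walks of $C$ from
$s$ that obey $L_0$ reach the same heights as the walks of $P$ from $s$ inside
$\unlock(P, L)$.
\end{proposition}

In particular, once we know the locks of the sub-branches of $(P, e)$, we can
evaluate $\up(\ell)$ by taking $L_0$ to be the single lock $(-\ell - 1, \bot)$
at $e$. We can then find the jumps of $\up$ by binary search, and we treat
$\down$ in the same way. When the locks of all branches are known, we obtain the
ranges by taking $C$ to be the whole instance and $L_0$ to be empty.
Algorithm~\ref{connected} puts these steps together.

\begin{algorithm}
\begin{algorithmic}
\STATE Compute the locks of every branch, in order of size, and then every
$\range_e(s)$.
\STATE Repeat with $t$ in place of $s$, to obtain every $\range_e(t)$.
\IF{some $\range_e(s)$ is not a translate of $\range_e(t)$}
\STATE \textbf{return} false
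\ENDIF
\STATE Set $d_e := \min \range_e(s) - \min \range_e(t)$ wherever the range is
finite.
\STATE For each piece, compute the set given by Proposition~\ref{queries}(2) for
the box $(\range_e(s))_e$ and these net heights.
\STATE \textbf{return} whether the other $d_e$ can be chosen consistently with
all of these sets
\end{algorithmic}
\caption{$\connected(s, t)$}
\label{connected}
\end{algorithm}

\begin{theorem}
\label{main}
For each fixed $k$, reconfiguration can be decided in polynomial time for
instances that are given with a $k$-decomposition. In particular, it can be
decided in polynomial time for Boolean formulas of treewidth at most two, and
for three-valued instances whose primal graph is a forest.
\end{theorem}

\section{Comparison With Treewidth Three}
\label{three}

In this section we show that Theorem~\ref{main} does not extend to treewidth
three, unless P is equal to PSPACE. We first isolate the problem that we reduce
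from, along with two components, and we then assemble the formula.

\subsection{Flip Systems, Guards, and Counters}

\begin{theorem}[\cite{hd05,hd09}]
\label{ncl}
Call an orientation of a cubic graph with edge weights $1$ and $2$ legal if
every vertex has incoming weight at least $2$. It is PSPACE-complete to decide
whether one given legal orientation can be turned into another by reversing one
edge at a time, through legal orientations.
\end{theorem}

A \emph{flip system} has bits $x_1, \dots, x_n$, where $n \ge 2$, and rules
numbered $1$ to $m$. Rule $i$ has a target $\tau(i)$ and a condition, which
prescribes values for some of the other bits. It allows $x_{\tau(i)}$ to be
flipped when the condition holds. Reachability in flip systems is PSPACE-hard by
Theorem~\ref{ncl}. Indeed, we can take one bit for each edge, and give it one
rule for each orientation of the at most four adjacent edges under which both of
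its directions satisfy both of its ends.

A \emph{guard} says that a variable $y$ may flip only when a condition $\psi$ on
other variables holds. We implement it with a fresh variable $\hat y$ and the
constraint $\psi \vee (\hat y = y)$. If $\psi$ is false, then $y$ cannot flip.
Conversely, a walk that respects the guards can be carried out by flipping
$\hat y$ after every flip of $y$. We will therefore leave these fresh variables
implicit, and set $\hat y = y$ in the two given solutions.

A \emph{counter} on a pair $(u, v)$ has variables $z_2, \dots, z_{4m+2}$ and
constants $z_1 = 1$ and $z_{4m+3} = 0$. For $1 \le l \le 4m + 2$ it requires
that $z_l \ge z_{l+1}$, and that if $z_l > z_{l+1}$, then the position of $(u,
v)$ is $l$ or $l + 1$ modulo $4$. The unique $l$ with $z_l > z_{l+1}$ is the
\emph{level} of the counter. Its \emph{reading} is whichever of $l$ and $l + 1$
matches the position. Flipping some $z_l$ does not change the reading, and
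flipping $u$ or $v$ changes it by the change in the height of $(u, v)$. By
adjusting its level first, the counter can follow every step of the pair that
keeps the reading in $[1, 4m + 3]$.

\subsection{The Formula}

Our formula has the bits $x_j$, a mode variable $q$, and a set of \emph{wheel
variables}. These are $a$, $b$, a variable $a_j$ for each bit, and two variables
$u_{ij}$ and $v_{ij}$ for each rule $i$ and each $j \ne \tau(i)$. Every pair
$(u_{ij}, v_{ij})$ carries two counters, $z^{ij}$ and $\bar z^{ij}$. When $q =
0$, the wheel variables turn together, and this selects a rule. When $q = 1$,
the same variables are used to apply that rule.

Let $\cpy(y, y'; w)$ be the following constraint: if $q = 0$ and $w = 0$ then
$y' \le y$, and if $q = 0$ and $w = 1$ then $y' \ge y$. Apart from the counters,
the formula consists of the following constraints and guards.
\begin{enumerate}
\item[(C1)] For each wheel variable, a guard that lets $q$ flip only when that
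variable is $0$.
\item[(C2)] $\cpy(a, a_j; b)$, $\cpy(b, v_{ij}; a_j)$, and $\cpy(a_j, u_{ij};
v_{ij})$.
\item[(C3)] If $q = v_{ij} = 1$ and $u_{ij} = 0$, then $z^{ij}_{4i-2} = 0$. As a
separate constraint, if $q = v_{ij} = u_{ij} = 1$, then $\bar z^{ij}_{4i+3} =
1$.
\item[(C4)] If $q = 1$ and $b = 0$ then $a_j \le x_j$, and if $q = b = 1$ then
$a_j \ge x_j$. A guard lets $x_j$ flip only when $q = b = 1$.
\item[(C5)] For each $i$ and each $j \ne \tau(i)$, a guard lets $a_j$ flip only
when $b \le v_{ij}$. If rule $i$ prescribes a value for $x_j$, then $a_j$ must
have that value whenever $q = b = 1$ and $v_{ij} = 0$.
\end{enumerate}
The purpose of (C3) is that, while $q = 1$, the variable $v_{ij}$ can be raised
exactly when rule $i$ is not the selected rule. Raising it switches off the
restrictions that (C5) imposes on behalf of rule $i$.

For a vector of bits $x$ and a rule $p$, let $[x, p]$ be the solution in which
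the bits are $x$, the mode and all wheel variables are $0$, and every counter
has level~$4p$.

\begin{proposition}
\label{width}
The formula has treewidth at most three.
\end{proposition}

\begin{proposition}
\label{simulate}
There is a walk from $[x, 1]$ to $[x', 1]$ if and only if the flip system can
turn $x$ into $x'$.
\end{proposition}

Each constraint has at most four variables, so it can be written as a constant
number of clauses on its scope, and the formula has polynomial size.
Reconfiguration is in PSPACE, because a walk can be guessed one step at a time.
We obtain the following theorem.

\begin{theorem}
\label{hard}
Reconfiguration is PSPACE-complete for Boolean formulas in conjunctive normal
form that have treewidth at most three.
\end{theorem}

\section{Conclusions and Further Work}

We have located the treewidth at which satisfiability reconfiguration becomes
hard. Across a separator with two Boolean variables, the two sides interact only
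through a height, and a short list of locks describes that interaction. A third
variable allows the separator to stop at a chosen height and do something else,
and this is enough for PSPACE-hardness.

Our algorithm decides whether a walk exists, but it does not produce one.
Proposition~\ref{gears} shows that a walk cannot always be written down in
polynomial time when pieces have ten variables. We do not know whether connected
solutions of a formula of treewidth two are always a polynomial number of moves
apart. We have also not determined the smallest number of values for which
reconfiguration on forests is hard. By Theorem~\ref{main} it is at least four,
unless P is equal to PSPACE.

A similar threshold is expected in local search. Kaznatcheev and Volgering have
constructed Boolean valued constraint problems of pathwidth three in which every
ascent from some assignment has exponential length, and they conjecture that
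this cannot happen for treewidth two~\cite{kv26}. Our methods do not decide that
conjecture, because they rely on retracing and an improving move cannot be
undone. It would be interesting to find a substitute for
Proposition~\ref{follow} that applies to irreversible moves.

\newpage
\appendix

\section{Proofs for Section \ref{heights}}

\subsection{Proof of Proposition \ref{decompose}}

\begin{proof}
We may assume that there are at least three variables. In the first case,
complete the primal graph to a 2-tree. Take its triangles as pieces and its
edges as joints, and connect each triangle to its three edges. Adding a vertex
to a 2-tree attaches one new piece, with two new joints, to an old joint. By
induction we obtain a tree in which the nodes containing each variable are
connected. Every scope is a clique, and so it lies in a triangle.

In the second case, give every variable three values, forbidding any new value
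by a unary constraint, and add edges to make the forest a tree. Take its edges
as pieces and its vertices as joints.
\end{proof}

\subsection{Proof of Proposition \ref{gears}}

\begin{proof}
Start with $a = b = a' = b' = 0$, and perform the flips $a, a', b', b, a', b'$
twice. This gives a cyclic sequence of assignments $y_0, \dots, y_{11}$, in
which $(a, b)$ turns once and $(a', b')$ turns twice. Any three consecutive
assignments are distinct. The twelve words of the forms $1^i0^{6-i}$ and
$0^i1^{6-i}$ form an induced cycle $w_0, \dots, w_{11}$ in the six-dimensional
cube. Define a piece with ten variables whose solutions are $(w_i, y_i)$ and
$(w_i, y_{i+1})$, with indices modulo $12$. These solutions form an induced
cycle of length $24$, which has net height $4$ at $(a, b)$ and $8$ at $(a',
b')$.

Chain $r$ copies together, so that copy $i$ has the joint $e_{i-1}$ as $(a, b)$
and the joint $e_i$ as $(a', b')$, and let $s$ be the all-zero solution. Copy
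$i$ on its own spans every finite interval containing $0$ at $e_i$. By induction
and Proposition~\ref{follow}, so does the union of the first $i$ copies. Hence,
some walk from $s$ has net height $2^{r+1}$ at $e_r$. Let $t$ be its last
solution.

For a closed walk, the net height at $e_0$ is a multiple of $4$, and it doubles
from each joint to the next. So every walk from $s$ to $t$ has net height
congruent to $2^{r+1}$ modulo $2^{r+2}$ at $e_r$, and therefore it has at least
$2^{r+1}$ steps.
\end{proof}

\section{Proofs for Section \ref{synchronising}}

\subsection{Proof of Theorem \ref{climb}}

\begin{proof}
Let $g_0, \dots, g_p$ and $h_0, \dots, h_r$ be the heights of $\alpha$ and
$\beta$ at $e$. We first find a sequence of pairs $(i, j)$ with $g_i = h_j$ that
leads from $(0, 0)$ to $(p, r)$, and in which each index changes by at most one
in each step. This is trivial if $H = 0$, so suppose that $H \ne 0$.

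Assume for the moment that consecutive heights are always different. Form a
graph on the pairs with $g_i = h_j$, in which two pairs are adjacent if both
indices differ by exactly one. Suppose that $i$ and $j$ are interior indices,
and that they have $x$ and $y$ higher neighbours, respectively. The degree of
$(i, j)$ is $xy + (2 - x)(2 - y)$, which is even. If exactly one of the indices
is an end, then the common height is $0$ or $H$. All neighbouring heights then
lie on the same side of it, and the degree is $2$. The remaining pairs are $(0,
0)$ and $(p, r)$, and they have degree $1$. They are the only vertices of odd
degree, so they are connected. In general, we contract each run of equal
heights, apply this argument, and restore the runs by crossing each of them
while the other index waits.

If $g_i = h_j$, then $\alpha_i$ and $\beta_j$ agree on $e$, and so they form a
solution of $A \cup B$. If a step of our sequence changes the height, then both
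parts make the same change to one variable of $e$. Otherwise, each part changes
at most one variable, which lies outside $e$, and the two changes can be made
one after the other.
\end{proof}

\subsection{Proof of Proposition \ref{follow}}

\begin{proof}
We use induction on the number of steps $p$ of $\alpha$. Let $[L, H]$ be the
window of $\alpha$ at $e$. If $L = H$, then $\alpha$ never changes a variable of
$e$, and $B$ can stay at $s$.

Otherwise, $\alpha$ attains one of the heights $L$ and $H$ at an index $i < p$.
By symmetry, suppose that it is $L$. The inductive hypothesis gives a walk
$\omega'$ of $A \cup B$ from~$s$ such that $\omega'_A$ retraces $\langle
\alpha_0, \dots, \alpha_i \rangle$. We continue its two restrictions separately.
In~$A$, we follow $\alpha$ from index $i$ to index $p$, and then back to an
index of height $H$. In~$B$, we go back along $\omega'_B$ to $s$, and then we
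follow the witness for $[L, H]$ until it reaches $H$.

Both continuations lead from height $L$ to height $H$ within $[L, H]$, so
Theorem~\ref{climb} combines them. We append the combined walk to $\omega'$, and
we stop it when it first reaches index $p$ of $\alpha$. This is the required
walk. Every height that it attains, at any joint, is attained by $\alpha$, by
$\omega'$, or by the witness. This proves the claim about boxes.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

\begin{proof}
Suppose that there is a walk from $s$ to $t$, and let $d_e$ be its net heights.
It can be put in front of any walk from $t$, and its reverse can be put in front
of any walk from $s$. This gives the first condition. Its restrictions to the
pieces give the second.

Conversely, suppose that both conditions hold. We show by induction that every
part $C$ has a walk from $s$ to $t$, inside the box, with net heights $d_e$. For
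a single piece this is the second condition. Otherwise, split $C$ into parts $A$
and $B$ that meet at a joint $e$, and let $\alpha$ and $\beta$ be their walks.
For the rest of the proof we measure the heights of a walk from $t$ starting
from the values $d_f$. By the first condition, all walks of the whole instance
from $s$ or from $t$ are then inside the box.

We claim that there are walks $\omega$ from $s$ and $\omega'$ from $t$ of the
whole instance, and a finite interval $[L, H]$, with two properties. At $e$, the
walk $\omega$ ends at height~$L$ and $\omega'$ ends at height $H$. Moreover, all
heights of $\alpha$, $\beta$, $\omega$, and $\omega'$ at $e$ lie in $[L, H]$. If
$\range_e(s)$ is finite, then we take it as $[L, H]$. Otherwise, there is a
closed walk from $s$ with negative net height at $e$, and a closed walk from $t$
with positive net height at $e$. Repeating the first reaches every sufficiently
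low height while staying below a fixed bound. Repeating the second reaches every
sufficiently high height while staying above a fixed bound. So we can take any
sufficiently large interval.

Now consider the walk of $A$ that consists of the reverse of $\omega_A$, then
$\alpha$, and then~$\omega'_A$, and the corresponding walk of $B$. Both lead
from $L$ to $H$ within $[L, H]$, so Theorem~\ref{climb} combines them. We put
$\omega_C$ in front of the result, and the reverse of $\omega'_C$ after it.
Retracing preserves windows and net heights, so this is the required walk of
$C$.
\end{proof}

\section{Proofs for Section \ref{locks}}

\subsection{Proof of Proposition \ref{lockspan}}

\begin{proof}
The branch has at most $3^n$ solutions. Suppose that a walk reaches $3^n$
without going below $-\ell$. Two of its first visits to the heights $0, \dots,
3^n$ are at the same solution. The segment between them can be repeated, each
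time at a greater height, and so $\up(\ell) = \infty$.

If every closed walk from $s$ has net height $0$, then all heights have absolute
value less than $3^n$, and there is no jump beyond $3^n$. Otherwise, take a
spanning tree of the solutions that are reachable from $s$. Some closed walk
from $s$ that consists of two tree paths and one further step has non-zero net
height, and it has at most $2 \cdot 3^n$ steps. Repeating it in the appropriate
direction shows that $\up(2 \cdot 3^n) = \infty$. The same arguments apply to
$\down$.

The branch spans $[-\ell, u]$ if and only if $u \le \up(\ell)$ and $\ell \le
\down(u)$. These conditions are clearly necessary. If they hold, then we can
walk to the first visit to $u$ without going below $-\ell$, return to $s$ along
the same walk, and then walk to the first visit to $-\ell$ without going above
$u$.

It remains to check that $u \le \up(\ell)$ holds exactly when $[-\ell, u]$ obeys
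the locks that come from $\up$. If $u > \up(\ell)$, then the interval contains
$\up(\ell) + 1$. This is the gate of the lock for the next jump after $\ell$, or
of the keyless lock if there is no such jump, and that lock is violated. If $u
\le \up(\ell)$, then the interval omits the gate of the keyless lock. If it
contains the gate for a jump at $\ell'$, then $\up(\ell' - 1) < \up(\ell)$. So
$\ell' \le \ell$, and the interval contains the key.
\end{proof}

\subsection{Proof of Proposition \ref{dip}}

\begin{proof}
Fix a piece, a joint $e$ of it, and a solution $x$ of it. Consider the walks
from $x$ that have net height $1$ at $e$. The profile of such a walk is the
vector of natural numbers that records how far below $0$ and how far above $0$
it goes at each of the other joints. By Dickson's lemma~\cite{dickson13}, a
subset of $\nats^d$ has finitely many minimal elements. Choose one walk for each
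minimal profile, and do the same for net height $-1$. Up to renaming there are
finitely many choices of the piece, its joints, $e$, and $x$. Let $c$ bound the
lengths of all chosen walks.

We build the required walk one unit of height at a time. Suppose that we have a
walk from $s$, inside the box, that ends at a solution $x$ with height $j$ at
$e$, where $0 \le j < H$. It can be continued inside the box to height $j + 1$,
by going back to $s$ and then following the given walk. The profile of this
continuation is at least some minimal profile. So the corresponding chosen walk
is also a continuation inside the box. It ends at height $j + 1$, and it does
not go below $j - c \ge -c$. We repeat this, and we stop at the first visit to
$H$.
\end{proof}

\subsection{Proof of Proposition \ref{marks}}

\begin{proof}
We use induction on the number of pieces of $D = (P, e)$. By a $W$-walk we mean
a walk of $D$ from $s$ that stays in $W$ at $e$. Given finitely many $W$-walks,
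we can follow each of them out and back in turn. We call the result a
\emph{tour}. It is a $W$-walk that ends at $s$ with all net heights $0$. We use
the same terms for $W'$. For each joint $f \ne e$ of $P$, let $R_f \subseteq
R'_f$ be the intervals of heights that are reached at $f$ by $W$-walks and by
$W'$-walks.

If $R_f$ is infinite, then it is $\ints$. Indeed, since $W$ is finite, two
$W$-walks then end at the same solution with the same height at $e$ and with
different heights at $f$. Going out along one and back along the other gives a
$W$-walk that can be repeated in either direction.

\emph{Step 1. Let $B$ be a sub-branch at $f$, and let $V \subseteq R'_f$ be a
finite interval containing $0$. Then $\markset_B(V) \subseteq \markset_D(W')$.}
Let $\beta$ be a walk of $B$ from $s$ that stays in $V$ at $f$. Take a tour
$\omega$ of $W'$-walks whose window at $f$ contains $V$. The part $D \setminus
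B$ permits the walk that consists of $\omega_B$ followed by $\beta$, with the
prefixes of $\omega_{D \setminus B}$ as witnesses. We apply
Proposition~\ref{follow}, with the box that is $W'$ at $e$ and $\ints$
elsewhere. This gives a $W'$-walk that reaches every height that $\beta$
reaches, at every joint of $B$.

\emph{Step 2. A sub-branch $B$ at $f$ spans every finite interval $V$ with $R_f
\subseteq V \subseteq R'_f$.} Some tour of $W'$-walks has a window $V' \supseteq
V$ at $f$. Its restriction shows that $\reach_B(V') = V'$. By Step~1 and our
assumption, every mark in $\markset_B(V')$ is attained by a $W$-walk. The
restriction of that walk to $B$ stays in $R_f \subseteq V$ at~$f$. Hence
$\markset_B(V) = \markset_B(V')$, and the inductive hypothesis gives
$\reach_B(V) = V' \cap V = V$. So $B$ spans $V$.

\emph{Step 3. Let $\alpha$ be a walk of $P$ from $s$ that stays in $W$ at $e$,
and in $R'_f$ at every other joint $f$. Then every height of $\alpha$ at $e$
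lies in $\reach_D(W)$.} Take a tour $\omega$ of $W$-walks whose window at each
$f$ equals $R_f$ if $R_f$ is finite, and contains the window of $\alpha$ if $R_f
= \ints$. Let $\alpha'$ be $\omega_P$ followed by $\alpha$. The window at $f$ of
a prefix of $\alpha'$ is either the window of a prefix of $\omega$, or a finite
interval between $R_f$ and $R'_f$. By Step~2, every sub-branch permits
$\alpha'$. Applying Proposition~\ref{follow} to the sub-branches in turn gives a
walk of $D$ whose restriction to $P$ retraces $\alpha'$. This is a $W$-walk that
reaches the required heights.

We can now prove the proposition. It is clear that $\reach_D(W) \subseteq
\reach_D(W') \cap W$. For the other inclusion, let $H \ne 0$ belong to the right
hand side, and suppose by symmetry that $H > 0$. Let $\gamma$ be a $W'$-walk
that stops at its first visit to $H$, and let $-\ell$ be the least element of
$W$.

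If $\ell < c$, then the pair $(e, -\ell - 1)$ is missing from $\markset_D(W)$,
and hence from $\markset_D(W')$. So $\gamma$ stays in $[-\ell, H]$, and it is a
$W$-walk. If $\ell \ge c$, then we apply Proposition~\ref{dip} to $\gamma_P$,
with the intervals $R'_f$. This gives a walk of $P$ that reaches $H$, and that
stays in $[-c, H] \subseteq W$ at $e$ and in $R'_f$ at each other joint. Step~3
now shows that $H \in \reach_D(W)$.
\end{proof}

\subsection{Proof of Theorem \ref{fewlocks}}

\begin{proof}
Let $D$ be the branch, and let $W_\ell = [-\ell, 3^n]$. Suppose that $\up$ jumps
at~$\ell$. By Proposition~\ref{lockspan}, the height $\up(\ell - 1) + 1$ is at
most $3^n$. It therefore lies in $\reach_D(W_\ell) \cap W_{\ell-1}$, but not in
$\reach_D(W_{\ell-1})$. By Proposition~\ref{marks}, the set $\markset_D(W_\ell)$
is strictly larger than $\markset_D(W_{\ell-1})$. These sets grow with $\ell$,
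and they have at most $(2c + 1)N$ elements. So $\up$ has at most $(2c + 1)N$
jumps, and the same holds for $\down$. Each function also contributes at most
one keyless lock.
\end{proof}

\section{Proofs for Section \ref{algorithm}}

\subsection{Proof of Proposition \ref{queries}}

\begin{proof}
Fix a piece, and suppose first that its intervals $[L_f, H_f]$ are all finite.
We encode a solution $x$ with heights $h_f$ as a vector of natural numbers. The
vector has one coordinate for each solution of the piece, which is $1$ for $x$
and $0$ for the others. For each joint it also has the two coordinates $h_f -
L_f$ and $H_f - h_f$.

A step from $x$ to $y$ moves a unit from the coordinate of $x$ to that of $y$.
For each joint whose height changes, it also moves a unit between the two
coordinates of that joint. The step stays inside the box exactly when the units
that it removes are present, and every step can be reversed. Hence, two
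encodings are connected by a walk inside the box if and only if they are related
by the congruence that these replacements generate. This congruence does not
depend on the box.

By Theorem~\ref{congruence}, for each $x$ and $y$ there is a Presburger formula
in the variables $L_f$, $H_f$, and $d_f$ that says that some walk from $x$ to
$y$ inside the box has net heights $d_f$. Since walks are finite, an infinite
end of an interval is handled by quantifying that end existentially. Up to
renaming there are finitely many pieces, so we need only finitely many formulas.

For a fixed Presburger formula, and parameters written in binary, we can find a
solution or report that there is none in polynomial time. To do so we choose the
unknowns one at a time, quantifying the later ones existentially. By quantifier
elimination~\cite{presburger29}, the condition on one unknown is a fixed Boolean
combination of linear inequalities and of congruences with constant moduli.
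Between the boundary points of the inequalities its truth is periodic, with a
constant period. So it suffices to test the values that lie within one period of
a boundary point or of $0$.

The first claim follows, because ``height $j$ is reached and height $j + 1$ is
not'' is a fixed formula, and the lower end is treated in the same way.

For the second claim, consider the closed walks from $s$, inside the box, that
have net height $0$ at every joint with a finite interval. They can be
concatenated and reversed, so their net heights at the other joints form a
lattice $\Lambda$. Such a closed walk can be put in front of any walk described
in the claim. Conversely, one walk described in the claim, followed by the
reverse of another, is such a closed walk. So the set in the claim is either
empty or a coset of $\Lambda$, and a fixed formula finds a member of it. For
each $i$, another fixed formula finds a vector of $\Lambda$ whose first $i - 1$
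entries are zero and whose $i$th entry is positive and as small as possible, if
there is one. These vectors generate $\Lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{unlockprop}}

\begin{proof}
By Proposition~\ref{lockspan}, a branch permits a walk exactly when the walk
obeys its locks. So a walk of $C$ that obeys $L_0$ restricts to a walk of $P$
that obeys~$L$. Conversely, by Proposition~\ref{follow}, a walk of $P$ that
obeys $L$ has a retracing that is the restriction of a walk of $C$, and this
walk obeys $L_0$. It is therefore enough to compare the walks of $P$ that obey
$L$ with the walks of $P$ inside the final box.

Suppose that a walk obeys $L$ and leaves the final box. The first step that
leaves the box reaches the gate of a lock that was never removed. The walk must
have reached the key of this lock earlier, while it was inside the box. Then the
loop would not have ended, which is a contradiction.

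For the other direction, take the walks that caused locks to be removed, in the
order of removal. Follow each of them out and back, and then follow any given
walk inside the final box. The gate of a lock is visited only by walks that come
after the one that removed it, and by that time its key has been visited. So the
combined walk obeys $L$, and it reaches all heights of the given walk.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Proposition~\ref{unlockprop} shows that Algorithm~\ref{connected} computes the
locks and the ranges correctly. Each range is finite or equal to $\ints$. When
it is finite, the first condition of Theorem~\ref{criterion} determines $d_e$.
When both ranges at $e$ are $\ints$, that condition holds for every $d_e$. The
last line of the algorithm tests the second condition. So the answer is correct.

By Theorem~\ref{fewlocks} and Proposition~\ref{lockspan}, every branch has
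polynomially many locks, and each lock has $O(n)$ bits. Each iteration of
Algorithm~\ref{unlock} removes a lock, and it takes polynomial time by
Proposition~\ref{queries}. So each evaluation of $\up$, of $\down$, or of a
range takes polynomial time. The functions $\up$ and $\down$ are monotone and do
not jump beyond $2 \cdot 3^n$. Hence, binary search finds the next jump, or
shows that there is none, with $O(n)$ evaluations. There is one branch for each
edge of the decomposition.

The last line returns false if one of the sets is empty. Otherwise, we introduce
an integer coefficient for each generator of each lattice, and the test becomes
a system of linear equations over $\ints$ of polynomial size. Such a system can
be solved in polynomial time~\cite{kb79}. The two special cases follow from
Proposition~\ref{decompose}.
\end{proof}

\section{Proofs for Section \ref{three}}

\subsection{Proof of Proposition \ref{width}}

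\begin{proof}
Start with the triangle $\{q, a, b\}$, and join each $a_j$ to it. Join each
$x_j$ and each $v_{ij}$ to $\{q, a_j, b\}$, and join each $u_{ij}$ to $\{q, a_j,
v_{ij}\}$. Each counter has at most one variable that occurs in (C3). Join that
variable, or any variable of the counter if there is none, to $\{q, u_{ij},
v_{ij}\}$. Then add the other variables of the counter, working outwards in both
directions, and join each of them to $u_{ij}$, to $v_{ij}$, and to its neighbour
that is already present.

Every guard involves one of the sets $\{x_j, q, b\}$ and $\{a_j, b, v_{ij}\}$,
or else $q$ and a wheel variable. Each of these sets is a clique, and we join
the fresh variable of the guard to it. Every vertex has been joined to a clique
of size at most three, and every scope is a clique of the resulting graph.
\end{proof}

\subsection{Proof of Proposition \ref{simulate}}

\begin{proof}
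\emph{From the flip system to a walk.} We first connect $[x, p]$ to $[x, p + 1]$
for $p < m$. Keeping $q = 0$, we make the following flips, and we adjust the
counters before each step of their pair.
\begin{enumerate}
\item Raise $a$, then all $a_j$, and then all $u_{ij}$.
\item Raise all $v_{ij}$, and then $b$.
\item Lower $a$, then all $a_j$, and then all $u_{ij}$.
\item Lower all $v_{ij}$, and then $b$.
\end{enumerate}
This order satisfies (C2). The variable $a_j$ flips only when $b = v_{ij}$, so
the guards in (C5) are respected. The constraints in (C3) to (C5) hold because
$q = 0$. Every reading increases by $4$, and a final adjustment of the levels
gives $[x, p + 1]$.

Now suppose that rule $p$ turns $x$ into $x'$. We connect $[x, p]$ to $[x', p]$.
Raise $q$, and set $a_j = x_j$ for every $j$. For every pair with $i > p$, set
both levels to $4p - 1$ and raise $v_{ij}$. For every pair with $i < p$, raise
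$u_{ij}$, set both levels to $4p + 1$, and raise $v_{ij}$. These steps satisfy
(C3), because $4p - 1 < 4i - 2$ in the first case, and $4p + 1 \ge 4i + 3$ in
the second. We can then raise $b$. Indeed, (C4) holds with equality, and (C5)
holds because $x$ meets the condition of rule $p$.

Let $j = \tau(p)$. Every variable $v_{ij}$ with this $j$ has $i \ne p$, so it
has been raised, and (C5) does not restrict $a_j$. If $x_j = 0$, then we raise
$a_j$ and then $x_j$. Otherwise, we lower $x_j$ and then $a_j$. Finally, we
lower $b$, undo the steps of the pairs and their counters, set every $a_j$ to
$0$, and lower $q$.

\emph{From a walk to the flip system.} Cut a walk from $[x, 1]$ to $[x', 1]$
into periods at the flips of $q$. By (C1), all wheel variables are $0$ at both
ends of each period. We show by induction that all counters have the same
reading at these times, and that each period changes the bits by a sequence of
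rules. The common reading is a multiple of $4$ in $[1, 4m + 3]$, so it is $4p$
for some rule $p$.

In a period with $q = 0$ the bits do not change, by (C4). Under the constraint
$\cpy(y, y'; w)$, the variable $w$ can flip only when $y = y'$. Such a flip has
the same effect on the height of the pair formed by $w$ and $y$ as on the height
of the pair with $y'$ in place of $y$. While $w$ is constant, the change in each
height is determined by the first and last values of $y$ and of $y'$,
respectively, and these agree. So the two pairs have the same net height over
the period. By (C2), the pairs $(a, b)$, $(a_j, b)$, $(a_j, v_{ij})$, and
$(u_{ij}, v_{ij})$ all have the same net height. Hence, all readings change by
the same amount.

Now consider a period with $q = 1$ that starts with reading $4p$. The two
counters on $(u_{ij}, v_{ij})$ have equal readings throughout. By (C3), this
reading is at most $4i - 2$ when the pair is $01$, and at least $4i + 3$ when
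the pair is $11$. So the pair never steps between these two values. It therefore
moves along the path $01, 00, 10, 11$, with the readings $4p - 1$, $4p$, $4p +
1$, and $4p + 2$, and it ends the period with reading $4p$. For $i = p$ the
first and last of these readings violate (C3), and so $v_{pj} = 0$ throughout
the period.

The bits change only during stretches in which $b = 1$. Each such stretch begins
and ends with a flip of $b$, and by (C4) we have $a_j = x_j$ for all $j$ at both
flips. Since $v_{pj} = 0$, it follows from (C5) that during the stretch the
variables $a_j$ with $j \ne \tau(p)$ are constant and meet the condition of rule
$p$. So the stretch either leaves the bits unchanged or applies rule $p$.
\end{proof}

\end{document}
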